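\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\spin}{\operatorname{sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
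\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

\title{Rigged configurations and plethysm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give positive combinatorial rules for the full Schur expansions of the plethysms $s_\la[s_2]$ and $s_\la[s_{11}]$, where $\la$ has at most two rows, and $s_\la[s_R]$, where $|\la|=3$ and $R$ is any rectangle. We also give a positive rule for the two-row constituents of the symmetric and exterior squares of an arbitrary Specht module. In particular, all of these multiplicities lie in $\#\mathsf{P}$. The rules are derived from the rigged configuration bijection of types $D_n^{(1)}$, $A_n^{(1)}$ and $D_{n+1}^{(2)}$ and from the involution that complements the riggings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we use rigged configurations to obtain positive rules for plethysm coefficients and for the splitting of Kronecker squares. The plethysm $s_\la[s_\kappa]$ is the character of the composite $S_\la(S_\kappa V)$ of two Schur functors. Problem~9 on Stanley's list~\cite{Sta00} asks for a combinatorial interpretation of the coefficients $\langle s_\la[s_\kappa],s_\mu\rangle$. A precise form of the question is whether they define a function in $\#\mathsf{P}$; see~\cite{Pan23}. Few cases with unrestricted $\mu$ have been solved. For $|\kappa|=2$, Littlewood's identities cover the partitions $\la$ with one row or one column~\cite{Mac95}. For $|\la|=2$, there is the domino rule of Carr\'e and Leclerc~\cite{CL95}. For $|\la|=3$, the formulas of Thrall~\cite{Thr42} and Plunkett~\cite{Plu72} apply when $\kappa$ is a single row or column. To our knowledge, two of the next cases were open. One is $|\kappa|=2$ with $\la$ having two rows, which amounts to decomposing the coordinate ring of the space of pencils of quadrics or of skew forms. The other is $|\la|=3$ with $\kappa$ an arbitrary rectangle.

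Problem~10 on the same list concerns Kronecker coefficients, the multiplicities in tensor products of Specht modules $\Sp^\mu$. A refinement asks for the multiplicities $sg(\la,\mu)$ and $ag(\la,\mu)$ of $\Sp^\la$ in $\Sym^2\Sp^\mu$ and $\bigwedge^2\Sp^\mu$. The numbers $sg(\la,\mu)$ occur in geometric complexity theory~\cite{BLMW11}, and Bessenrodt and Bowman~\cite{BB23} determined the splitting for several families.

Rigged configurations come from the Bethe ansatz~\cite{KKR86}. They are in bijection with paths, the highest weight elements in a tensor product of Kirillov--Reshetikhin (KR) crystals, in such a way that energy corresponds to cocharge. This was proved in~\cite{KSS02} for type $A_n^{(1)}$, by Okado, Sakamoto, Schilling and Scrimshaw~\cite{OSSS17} for type $D_n^{(1)}$, and in~\cite{OSS18} for the remaining nonexceptional types. A central ingredient of~\cite{OSSS17} is the involution $\theta$ that complements the riggings, which corresponds to Lusztig's involution on paths.

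The earlier work closest to ours is all in type $A$. Kirillov~\cite{Kir92} observed that, when the KR crystals are very wide, the terms of the fermionic formula are unimodal with a common center. In this way he recovered the identity for Gaussian binomial coefficients due to O'Hara and Zeilberger~\cite{OH90,Zei89}, and he later treated principal specializations of Kronecker products~\cite{Kir04}. Pak, Panova and Swanson~\cite{PPS25} iterated such identities to obtain marked trees that count plethysm coefficients in which the \emph{target} $\mu$ has two rows. Very recently, marked forests were used in~\cite{GF26} to give a rule for Kronecker coefficients in which one partition has two rows.

Let us outline the method. Consider $N$ copies of one KR crystal $B^{r,s}$. The involution $\theta$ shows that the contribution of each configuration $\nu$ to the fermionic formula is an $SL_2$-character, centered at a degree that can be read off from the single partition $\nu^{(r)}$. For $N=2$ this determines the local energy. For large $s$ the energy of a path then becomes linear, and the one-dimensional sum becomes a multiplicity in a symmetric algebra. For $N=3$ and the spin node of type $D_n^{(1)}$, this algebra is $\Sym(\bigwedge^2V\ot\mathbb{C}^2)$. For $N=3$ and arbitrary $s$, the centers vary, but they all lie in $\frac32\mathbb{Z}$. This is enough for each $SL_2$-string to determine a true character of the symmetric group $\SG_3$.

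There are three main results. The first is a rule for $\langle s_\la[s_{11}],s_\mu\rangle$ and $\langle s_\la[s_2],s_\mu\rangle$ for all $\mu$ and all $\la$ with at most two rows (see Theorem~\ref{th:pencil}). The second is a rule for $\langle s_\la[s_R],s_\mu\rangle$ for all $\mu$, all rectangles $R$ and all $\la\vdash3$, together with its analogues in types $D$ and $E$ (see Theorem~\ref{th:cube} and Corollary~\ref{cor:cube}). The third is a rule for $sg(\la,\mu)$ and $ag(\la,\mu)$ for all $\mu$ and all $\la$ with at most two rows (see Theorem~\ref{th:square}). Their sum is a two-row Kronecker coefficient, for which a rule is given in~\cite{GF26}, so the new content here is the splitting. All three families lie in $\#\mathsf{P}$ (see Corollary~\ref{cor:sharpP}). We do not solve Stanley's two problems in general.

Section~\ref{sec:review} fixes notation for symmetric functions and crystals. In Section~\ref{sec:RC}, we recall rigged configurations and evaluate the one-dimensional sum for large $s$. Marked configurations are defined in Section~\ref{sec:marked}. The three rules are proved in Sections~\ref{sec:pencil}, \ref{sec:cube} and~\ref{sec:square}, and the appendix has an example of each.

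\section{Symmetric functions and crystals}\label{sec:review}

\subsection{Symmetric functions}
We follow the notation of~\cite{Mac95}. For a partition $\kappa$, let $m_i(\kappa)$ be the number of parts equal to $i$, and let $Q_i(\kappa)=\sum_j\min(i,\kappa_j)$. Throughout the paper $q=z^2$. Set
\[
\chi_j(z)=z^j+z^{j-2}+\cdots+z^{-j},\qquad
\chi_{m,p}(z)=z^{-mp}\qbin{m+p}{m}_q .
\]
The Laurent polynomials $\chi_0,\chi_1,\ldots$ are linearly independent and satisfy
\begin{equation}\label{eq:CG}
\chi_i\chi_j=\sum_{x=0}^{\min(i,j)}\chi_{i+j-2x},\qquad
\chi_j(z^2)=\sum_{x=0}^{j}(-1)^x\chi_{2j-2x}(z).
\end{equation}
For $\la\vdash k$ we have
\begin{equation}\label{eq:tworow}
s_\la(q,q^2)=
\begin{cases}
z^{3k}\chi_{\la_1-\la_2}(z)&\text{if $\ell(\la)\le2$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We also need the identities of Cauchy and Littlewood~\cite[I.4, I.5]{Mac95}:
\begin{subequations}\label{eq:Littlewood}
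\begin{align}
\prod_{i,j}(1-x_iy_j)^{-1}&=\sum_\sigma s_\sigma(x)s_\sigma(y),\label{eq:LA}\\
\prod_{i<j}(1-x_ix_j)^{-1}&=\sum_{\sigma'\text{ even}}s_\sigma(x),\label{eq:LD}\\
\prod_i(1-x_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}&=\sum_\sigma s_\sigma(x).\label{eq:LB}
\end{align}
\end{subequations}

\subsection{Crystals and paths}\label{subsec:paths}
Let $\g$ be a complex simple Lie algebra with index set $I_0$, simple roots $\alpha_a$, fundamental weights $\varpi_a$ and Cartan matrix $A_{ab}=\langle\alpha_a^\vee,\alpha_b\rangle$. In the classical types we use the standard coordinates $\epsilon_i$. We write $V(\Lambda)$ for the irreducible module of highest weight $\Lambda$ and $B(\Lambda)$ for its crystal. Fix a node $r\in I_0$. Crystals are used in the following three cases:
\begin{enumerate}
\item[(A)] affine type $A_n^{(1)}$, with $\g$ of type $A_n$ and $r$ arbitrary;
\item[(D)] affine type $D_n^{(1)}$, with $\g$ of type $D_n$ and $r=n$;
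\item[(B)] affine type $D_{n+1}^{(2)}$, with $\g$ of type $B_n$ and $r=n$.
\end{enumerate}
In each case, the KR crystal $B=B^{r,s}$ is isomorphic to $B(s\varpi_r)$ as an $I_0$-crystal~\cite{FOS09}. Let $u$ be its highest weight element.

Our tensor product convention is that of~\cite{OSSS17}. Thus $e_a(b'\ot b)$ equals $e_ab'\ot b$ if $\varepsilon_a(b')>\varphi_a(b)$, and $b'\ot e_ab$ otherwise. A \defn{path} is an $I_0$-highest weight element $b_N\ot\cdots\ot b_1$ of $B^{\ot N}$. The combinatorial $R$-matrix of $B\ot B$ is the identity, so the \defn{energy} takes the form
\begin{equation}\label{eq:energy}
D(b_N\ot\cdots\ot b_1)=\sum_{j=1}^{N-1}(N-j)\,H(b_{j+1}\ot b_j).
\end{equation}
Here $H$ is the local energy function, normalized by $H(u\ot u)=0$ and with the sign used in~\cite{OSSS17}. It is constant on the $I_0$-components of $B\ot B$.

\subsection{Depth}
Let $\lv\subset\g$ be the Levi subalgebra for $I_0\setminus\{r\}$, and let $L(\xi)$ be the irreducible $\lv$-module of highest weight $\xi$. Let $\mathfrak{u}^-$ be the sum of the negative root spaces not contained in $\lv$. Write $\Sym(\mathfrak{u}^-)=\bigoplus_{j\ge0}U_j$, where $U_j$ is the sum of the weight spaces in whose weight $\alpha_r$ has coefficient $-j$. Each $U_j$ is a finite-dimensional $\lv$-module. The \defn{depth} $\dep(b)$ of $b\in B$ is the coefficient of $\alpha_r$ in $s\varpi_r-\wt(b)$.

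\begin{lemma}\label{lem:depth}
In cases \textup{(A), (D)} and \textup{(B)} the following hold.
\begin{enumerate}
\item For $j\le s$, the elements of $B$ of depth $j$ form the crystal of the $\lv$-module $U_j\ot L(s\varpi_r)$.
\item The $\lv$-module $U_j$ is multiplicity free.
\item Every $b\in B$ satisfies $\varepsilon_r(b)\le\dep(b)$ and $\varphi_r(b)\ge s-2\dep(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $L(s\varpi_r)$ is one-dimensional, and the parabolic Verma module induced from it is $\Sym(\mathfrak{u}^-)\ot L(s\varpi_r)$ as an $\lv$-module. The kernel of its map onto $V(s\varpi_r)$ is generated by a singular vector of weight $s\varpi_r-(s+1)\alpha_r$, so it lies in depth greater than $s$. This proves (1).

In cases (A), (D) and (B), the character of $\Sym(\mathfrak{u}^-)$ is the left-hand side of \eqref{eq:LA}, \eqref{eq:LD} and \eqref{eq:LB}, respectively. Here $x_i=e^{-\epsilon_i}$ for $i\le r$, and $y_j=e^{\epsilon_{r+j}}$ in case (A). This proves (2).

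The operator $e_r$ lowers the depth by one, so $\varepsilon_r(b)\le\dep(b)$. Since $A_{ra}\le0$ for $a\ne r$, we also have $\varphi_r(b)\ge\langle\alpha_r^\vee,\wt(b)\rangle\ge s-2\dep(b)$.
\end{proof}

\section{Rigged configurations}\label{sec:RC}

\subsection{Definition and the bijection}
Let $\g$ be simply laced, or else of type $B_n$ with $r=n$. Set $d_a=1$ for all $a$, except that $d_a=2$ for $a<n$ in type $B_n$. Note that $d_r=1$. Fix $N\ge2$ and $s\ge1$.

\begin{definition}
A \defn{configuration} of dominant weight $\Lambda$ is a tuple of partitions $\nu=(\nu^{(a)})_{a\in I_0}$ such that $\sum_a|\nu^{(a)}|\alpha_a=Ns\varpi_r-\Lambda$ and all \defn{vacancy numbers}
\begin{equation}\label{eq:vacancy}
P_i^{(a)}=\delta_{ar}N\min(i,s)-\sum_{b\in I_0}A_{ab}\,Q_i(\nu^{(b)})\qquad(a\in I_0,\ i\ge1)
\end{equation}
are nonnegative. We denote the set of these by $C_{N,s}(\Lambda)$ and write $m_i^{(a)}=m_i(\nu^{(a)})$. A \defn{rigged configuration} $(\nu,J)$ consists of a configuration and, for each $(a,i)$, a partition $J^{(a,i)}$ inside the $m_i^{(a)}\times P_i^{(a)}$ rectangle. Its \defn{cocharge} is
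\[
cc(\nu,J)=cc(\nu)+\sum_{a,i}d_a|J^{(a,i)}|,\qquad
cc(\nu)=\frac12\sum_{a,b,i}d_aA_{ab}\,m_i^{(a)}Q_i(\nu^{(b)}).
\]
The \defn{fermionic formula}~\cite{HKOTT02} is the sum $M_{N,s}(\Lambda;q)$ of $q^{cc(\nu,J)}$ over all rigged configurations of weight $\Lambda$.
\end{definition}

\begin{theorem}[\cite{KSS02,OSSS17,OSS18}]\label{th:XM}
In cases \textup{(A), (D)} and \textup{(B)}, there is a bijection from the paths of weight $\Lambda$ in $(B^{r,s})^{\ot N}$ to the rigged configurations of weight $\Lambda$ that takes $D$ to $cc$.
\end{theorem}

The three references treat the three cases in this order. In case (D), the equality of generating functions was first proved by Naoi~\cite{Nao12}.

\subsection{The involution $\theta$}
Let $\theta$ replace each $J^{(a,i)}$ by its complement in the $m_i^{(a)}\times P_i^{(a)}$ rectangle. For a configuration $\nu$, set
\[
\chi_\nu(z)=\prod_{a,i}\chi_{m_i^{(a)},P_i^{(a)}}(z^{d_a}).
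\]

\begin{lemma}\label{lem:theta}
We have $cc(\nu,J)+cc(\theta(\nu,J))=NQ_s(\nu^{(r)})$ and
\begin{equation}\label{eq:centered}
M_{N,s}(\Lambda;q)=\sum_{\nu\in C_{N,s}(\Lambda)}z^{NQ_s(\nu^{(r)})}\chi_\nu(z).
\end{equation}
\end{lemma}

\begin{proof}
Multiply~\eqref{eq:vacancy} by $d_am_i^{(a)}$ and sum over $a$ and $i$. This gives
\[
2\,cc(\nu)+\sum_{a,i}d_am_i^{(a)}P_i^{(a)}=NQ_s(\nu^{(r)}).
\]
The left-hand side is $cc(\nu,J)+cc(\theta(\nu,J))$. The partitions in an $m\times p$ rectangle have generating function $z^{mp}\chi_{m,p}(z)$, so the same equation gives~\eqref{eq:centered}.
\end{proof}

\subsection{The stable range}
We first use $\theta$ to compute the local energy in small depth.

\begin{lemma}\label{lem:H}
In cases \textup{(A), (D)} and \textup{(B)}, let $b,b'\in B$ satisfy $2\dep(b)+2\dep(b')\le s$. Then $H(b'\ot b)=\dep(b')$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:depth}(3) we have $\varepsilon_r(b')\le\dep(b')\le s-2\dep(b)\le\varphi_r(b)$, so $e_r$ does not act on the left factor. The hypothesis is preserved by every $e_a$, and $e_a$ preserves depth for $a\ne r$. Hence the path $b''\ot u$ in the component of $b'\ot b$ satisfies $\dep(b'')=\dep(b')$.

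The left factor of any path in $B\ot B$ is killed by $e_a$ for all $a\ne r$. By Lemma~\ref{lem:depth}(1) and (2), $b''\ot u$ is therefore the only path of its weight. By Theorem~\ref{th:XM} with $N=2$, there is exactly one rigged configuration $(\nu,J)$ of this weight, and $H(b''\ot u)=cc(\nu,J)$. It must be fixed by $\theta$, so Lemma~\ref{lem:theta} gives $cc(\nu,J)=Q_s(\nu^{(r)})$. Finally, $|\nu^{(r)}|=\dep(b'')\le s$, so that $Q_s(\nu^{(r)})=\dep(b'')$.
\end{proof}

\begin{definition}\label{def:stable}
Let $\beta=\sum_ak_a\alpha_a$ with $k_a\in\mathbb{Z}$. A \defn{stable configuration} for $\beta$ is a tuple of partitions $\nu$ with $|\nu^{(a)}|=k_a$ such that
\begin{equation}\label{eq:stable}
P_i^{(a)}=\delta_{ar}Ni-\sum_{b\in I_0}A_{ab}\,Q_i(\nu^{(b)})\ge0\qquad(a\in I_0,\ i\ge1).
\end{equation}
We denote the set of these by $C_N(\beta)$ and define $\chi_\nu$ using the vacancy numbers~\eqref{eq:stable}.
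\end{definition}

\begin{proposition}\label{prop:stable}
In cases \textup{(A), (D)} and \textup{(B)}, suppose that $-\beta$ is dominant for $\lv$ and that $k=k_r\ge0$. Then
\[
\sum_{j_1+\cdots+j_{N-1}=k}q^{\,j_1+2j_2+\cdots+(N-1)j_{N-1}}
\bigl[U_{j_1}\ot\cdots\ot U_{j_{N-1}}:L(-\beta)\bigr]
=z^{Nk}\sum_{\nu\in C_N(\beta)}\chi_\nu(z).
\]
\end{proposition}

\begin{proof}
Choose $s>2k$ so large that $\Lambda=Ns\varpi_r-\beta$ is dominant. We compute the generating functions of both sides of Theorem~\ref{th:XM}.

Let $\nu$ be a tuple of partitions with $|\nu^{(a)}|=k_a$. The numbers \eqref{eq:vacancy} and \eqref{eq:stable} differ only when $a=r$ and $i>s$. In that case both are at least $Ns-2k>0$, and $m_i^{(r)}=0$. Thus $C_{N,s}(\Lambda)=C_N(\beta)$, with the same $\chi_\nu$. Since $Q_s(\nu^{(r)})=k$, the right-hand side of the proposition is $M_{N,s}(\Lambda;q)$ by~\eqref{eq:centered}.

Now let $b_N\ot\cdots\ot b_1$ have weight $\Lambda$, so that the depths of its factors add up to $k$. It is a path if and only if $b_1=u$ and $\varepsilon_a(b_N\ot\cdots\ot b_2)\le s\delta_{ar}$ for all $a$. The inequality for $a=r$ always holds, because its left-hand side is at most $k$. By Lemma~\ref{lem:depth}(1), the number of paths of weight $\Lambda$ with $\dep(b_{N+1-t})=j_t$ for $1\le t\le N-1$ is therefore $[U_{j_1}\ot\cdots\ot U_{j_{N-1}}:L(-\beta)]$. By~\eqref{eq:energy} and Lemma~\ref{lem:H}, each of them has energy $\sum_ttj_t$.
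\end{proof}

In case (A), identities of this kind are due to Kirillov~\cite{Kir92,Kir04}. The smallest one is the identity of O'Hara and Zeilberger.

\begin{corollary}[\cite{OH90,Zei89}]\label{cor:KOH}
Let $m,p\ge0$, and set $p_i(\kappa)=(p+2)i-2Q_i(\kappa)$. Then
\[
\chi_{m,p}=\sum_\kappa\prod_i\chi_{m_i(\kappa),p_i(\kappa)},
\]
where the sum is over all $\kappa\vdash m$ with $p_i(\kappa)\ge0$ for every $i\ge1$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:stable} in type $A_1$ with $N=p+2$ and $\beta=m\alpha_1$. The left-hand side is $h_m(q,q^2,\ldots,q^{p+1})=z^{Nm}\chi_{m,p}(z)$.
\end{proof}

\section{Marked configurations}\label{sec:marked}

In this section, we expand a product of the $\chi_{m,p}$ in terms of the $\chi_j$. The construction is essentially that of~\cite{PPS25}; see also~\cite{GF26}.

\begin{definition}
Let $m\ge1$ and $p\ge0$. A \defn{tree of type $(m,p)$} is defined recursively.
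\begin{enumerate}
\item If $m=1$ or $p=0$, it is a single leaf with label $p$.
\item Otherwise, its root is labeled by a partition $\kappa$ occurring in the sum of Corollary~\ref{cor:KOH}. For each $i$ with $m_i(\kappa)>0$, in increasing order, a tree of type $(m_i(\kappa),p_i(\kappa))$ is attached to the root.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:size}
The recursion terminates. A tree of type $(m,p)$ has at most $mp$ vertices that are not leaves, and every subtree has a type $(m',p')$ with $m'\le m$ and $m'p'\le mp$.
\end{lemma}

\begin{proof}
Suppose that the root is labeled by $\kappa$. If $\kappa=(m)$, then its only child is a leaf of type $(1,mp)$. Otherwise $\sum_j(\kappa'_j)^2>m$, and hence
\[
\sum_im_i(\kappa)p_i(\kappa)=m(p+2)-2\sum_j(\kappa'_j)^2<mp.
\]
The claims follow by induction on $mp$.
\end{proof}

\begin{definition}
Let $\mathbf{t}$ be a finite list of pairs $(m,p)$. Choose a tree of each type in the list, and let $l_1,\ldots,l_h$ be the labels of all the leaves, from left to right. A \defn{marked forest} $F$ of type $\mathbf{t}$ is such a choice together with integers $x_1,\ldots,x_h$ satisfying
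\[
0\le x_t\le\min(l_t,w_{t-1}),\qquad\text{where }w_t=\sum_{v\le t}(l_v-2x_v).
\]
Its \defn{spin} is $\spin(F)=w_h$. The empty forest has spin $0$.
\end{definition}

\begin{lemma}\label{lem:forest}
We have $\prod_{(m,p)\in\mathbf{t}}\chi_{m,p}=\sum_F\chi_{\spin(F)}$, where the sum is over the marked forests of type $\mathbf{t}$.
\end{lemma}

\begin{proof}
Repeated use of Corollary~\ref{cor:KOH} writes the product as the sum of $\chi_{l_1}\cdots\chi_{l_h}$ over all choices of trees. Multiply out each term from left to right using~\eqref{eq:CG}.
\end{proof}

\begin{definition}
Let $\g$ be simply laced, and let $\nu$ be a configuration or a stable configuration. List the pairs $(m_i^{(a)},P_i^{(a)})$ with $m_i^{(a)}>0$ in the lexicographic order of $(a,i)$. A \defn{marked configuration} is a pair $(\nu,F)$, where $F$ is a marked forest of this type.
\end{definition}

By Lemma~\ref{lem:forest}, for each $\nu$ we have
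\begin{equation}\label{eq:marked}
\chi_\nu=\sum_{F}\chi_{\spin(F)}.
\end{equation}

\section{Plethysm with an inner shape of size two}\label{sec:pencil}

Let $\mu\vdash2k$ and $n\ge\max(4,\ell(\mu))$. We work in case (D) with $N=3$ and
\[
\beta^D_\mu=\sum_{i=1}^n\mu_i\epsilon_{n+1-i}.
\]
Expanding $\beta^D_\mu$ in simple roots, we see that the partitions in a stable configuration $\nu\in C_3(\beta^D_\mu)$ have the sizes
\[
|\nu^{(n)}|=k,\qquad|\nu^{(n-1)}|=k-\mu_1,\qquad
|\nu^{(n-j)}|=\sum_{i>j}\mu_i\quad(2\le j\le n-1).
\]

\begin{theorem}\label{th:pencil}
Let $\la=(\la_1,\la_2)\vdash k$ and $\mu\vdash2k$. Then
\[
\langle s_\la[s_{11}],s_\mu\rangle=\langle s_\la[s_2],s_{\mu'}\rangle
\]
is the number of marked configurations $(\nu,F)$ of type $D_n$ with $\nu\in C_3(\beta_\mu^D)$ and $\spin(F)=\la_1-\la_2$.
\end{theorem}

\begin{proof}
The two coefficients agree by~\cite[I.8, Ex.~1]{Mac95}. Here $\lv=\mathfrak{gl}_n$. The weight $-\beta^D_\mu=(-\mu_n,\ldots,-\mu_1)$ is dominant for $\lv$, and $\ch L(-\beta^D_\mu)=s_\mu(x_1,\ldots,x_n)$ with $x_i=e^{-\epsilon_i}$. Applying~\eqref{eq:LA} to the alphabets $\{q,q^2\}$ and $\{x_ix_j\}_{i<j}$ gives
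\begin{align*}
\sum_{j_1,j_2}q^{j_1+2j_2}\ch(U_{j_1}\ot U_{j_2})
&=\prod_{i<j}\frac1{(1-qx_ix_j)(1-q^2x_ix_j)}\\
&=\sum_\la s_\la(q,q^2)\,s_\la[s_{11}](x).
\end{align*}
Take the coefficient of $s_\mu(x)$. By Proposition~\ref{prop:stable}, \eqref{eq:tworow} and~\eqref{eq:marked}, we obtain
\[
\sum_{(\nu,F)}\chi_{\spin(F)}=\sum_{\la\vdash k,\ \ell(\la)\le2}\langle s_\la[s_{11}],s_\mu\rangle\,\chi_{\la_1-\la_2}
\]
after cancelling $z^{3k}$. A partition $\la\vdash k$ with at most two rows is determined by $\la_1-\la_2$, so the theorem follows from the linear independence of the $\chi_j$.
\end{proof}

\begin{remark}
For one-row $\la$ these coefficients are $0$ or $1$ by~\eqref{eq:LD}. For two-row $\la$ they include the number of loopless multigraphs with any given degree sequence $c_1,\ldots,c_l$. To see this, let $\sum_ic_i=2b$, and choose nonnegative integers $a_i$ with $a_i\ge a_{i+1}+c_{i+1}$ and $a=\sum_ia_i\ge b$. Put $\mu=(a_1+c_1,a_1,\ldots,a_l+c_l,a_l)$. Every partition with even columns inside $\mu$ lies inside $\sigma=(a_1,a_1,\ldots,a_l,a_l)$, and $s_{\mu/\sigma}=h_{c_1}\cdots h_{c_l}$. Since $s_{(a,b)}=h_ah_b-h_{a+1}h_{b-1}$, the number $\langle s_{(a,b)}[s_{11}],s_\mu\rangle$ is the coefficient of $x_1^{c_1}\cdots x_l^{c_l}$ in $\prod_{i<j}(1-x_ix_j)^{-1}$.
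\end{remark}

\section{Splitting of tensor cubes}\label{sec:cube}

In this section, $s\ge1$ is arbitrary, $\g$ is simply laced, and $\alpha_r$ has coefficient $1$ in the highest root. Thus $r$ is any node in type $A_n$, one of $1,n-1,n$ in type $D_n$, or a minuscule node in type $E_6$ or $E_7$. Let $W=V(s\varpi_r)$, with highest weight vector $v$.

\subsection{Traces of permutations}
Given distinct complex numbers $c_1,\ldots,c_N$, let $y\ot t^j\in\g[t]$ act on $W^{\ot N}$ as $\sum_ic_i^jy^{(i)}$, where $y^{(i)}$ acts on the $i$-th factor. Let $\mathcal{F}^d$ be the span of the vectors
\[
(y_1\ot t^{j_1})\cdots(y_l\ot t^{j_l})\,v^{\ot N}\qquad(l\ge0,\ j_1+\cdots+j_l\le d).
\]
This is an exhaustive filtration of $W^{\ot N}$ by $\g$-submodules. The associated graded module is the fusion product of Feigin and Loktev~\cite{FL99}. For our nodes $r$, the KR module of $\g[t]$ of highest weight $s\varpi_r$ is the evaluation module $W$~\cite{CM06}. Hence the following result applies.

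\begin{theorem}[\cite{AK07,DFK08}]\label{th:fusion}
For all distinct $c_1,\ldots,c_N$ and every dominant weight $\Lambda$,
\[
\sum_{d\ge0}q^d\,\bigl[\mathcal{F}^d/\mathcal{F}^{d-1}:V(\Lambda)\bigr]=M_{N,s}(\Lambda;q).
\]
\end{theorem}

The next lemma is an instance of the known principle that graded multiplicities at roots of unity are traces of rotations; compare~\cite{LLT94,FK14}.

\begin{lemma}\label{lem:trace}
Let $\omega=e^{2\pi i/3}$. On $\Hom_\g(V(\Lambda),W^{\ot3})$, the identity, a transposition and a $3$-cycle of $\SG_3$ have the traces $M_{3,s}(\Lambda;\zeta)$ with $\zeta=1$, $-1$ and $\omega$, respectively.
\end{lemma}

\begin{proof}
Let $\pi\in\SG_3$, and suppose that $c_i=\zeta c_{\pi(i)}$ for all $i$. The operator $\pi$ fixes $v^{\ot3}$ and satisfies $\pi y^{(i)}\pi^{-1}=y^{(\pi(i))}$. Hence $\pi(y\ot t^j)\pi^{-1}=\zeta^j(y\ot t^j)$. It follows that $\pi$ preserves $\mathcal{F}^d$ and acts on $\mathcal{F}^d/\mathcal{F}^{d-1}$ as the scalar $\zeta^d$. By Theorem~\ref{th:fusion}, its trace on the multiplicity space is $M_{3,s}(\Lambda;\zeta)$. Use the points $-1,0,1$ for the identity and for a transposition, and the cube roots of unity for a $3$-cycle.
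\end{proof}

\subsection{The rule}
For a marked configuration $(\nu,F)$ with $\nu\in C_{3,s}(\Lambda)$, define its \defn{degree} by
\begin{equation}\label{eq:degree}
\deg(\nu,F)=\tfrac12\bigl(3Q_s(\nu^{(r)})-\spin(F)\bigr).
\end{equation}
By~\eqref{eq:centered} and~\eqref{eq:marked},
\begin{equation}\label{eq:strings}
M_{3,s}(\Lambda;q)=\sum_{(\nu,F)}q^{\deg(\nu,F)}\bigl(1+q+\cdots+q^{\spin(F)}\bigr).
\end{equation}
There is no cancellation in this sum, so every degree is an integer.

\begin{theorem}\label{th:cube}
There is an isomorphism of $\SG_3$-modules
\begin{equation}\label{eq:cube}
\Hom_\g\bigl(V(\Lambda),W^{\ot3}\bigr)\cong\bigoplus_{(\nu,F)}\mathrm{sgn}^{\deg(\nu,F)}\ot\Sym^{\spin(F)}\Sp^{(2,1)},
\end{equation}
where the sum is over the marked configurations with $\nu\in C_{3,s}(\Lambda)$. Consequently, for $\la\vdash3$, the multiplicity of $V(\Lambda)$ in $S_\la(W)$ is the number of tuples $(\nu,F,T,a,b)$ such that:
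\begin{enumerate}
\item $(\nu,F)$ is a marked configuration with $\nu\in C_{3,s}(\Lambda)$;
\item $T$ is a standard tableau, of shape $\la$ if $\deg(\nu,F)$ is even and of shape $\la'$ if it is odd;
\item $a,b\in\mathbb{Z}_{\ge0}$ and $\operatorname{maj}(T)+2a+3b=\spin(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $(\nu,F)$, and write $d=\deg(\nu,F)$, $j=\spin(F)$ and $f(q)=q^d(1+q+\cdots+q^j)$. We compute the character of $\mathrm{sgn}^d\ot\Sym^j\Sp^{(2,1)}$. Its dimension is $j+1=f(1)$. A transposition has the eigenvalues $1,-1$ on $\Sp^{(2,1)}$, so its trace is $f(-1)$. A $3$-cycle has the eigenvalues $\omega,\omega^2$, so its trace is
\[
\sum_{i=0}^j\omega^{j-i}\omega^{2i}=\omega^j(1+\omega+\cdots+\omega^j).
\]
By~\eqref{eq:degree}, $2d+j$ is divisible by $3$. Hence $j\equiv d\pmod3$, and this trace is $f(\omega)$. Summing over $(\nu,F)$ and using~\eqref{eq:strings} and Lemma~\ref{lem:trace}, we see that the two sides of~\eqref{eq:cube} have the same character.

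By Schur--Weyl duality, the multiplicity of $V(\Lambda)$ in $S_\la(W)$ is that of $\Sp^\la$ in~\eqref{eq:cube}. The algebra $\Sym\Sp^{(2,1)}$ is free over its ring of invariants, which is polynomial with generators of degrees $2$ and $3$. Its coinvariant algebra consists of $\Sp^{(3)}$ in degree $0$, of $\Sp^{(2,1)}$ in degrees $1$ and $2$, and of $\Sp^{(1,1,1)}$ in degree $3$. These degrees are the major indices of the standard tableaux of the respective shapes. Since $\mathrm{sgn}\ot\Sp^\la\cong\Sp^{\la'}$, the rule follows.
\end{proof}

Taking $\g=\mathfrak{sl}_n$ with $n>\max(r,\ell(\mu))$ gives the following.

\begin{corollary}\label{cor:cube}
Let $R=(s^r)$, $\la\vdash3$ and $\mu\vdash3rs$. Then $\langle s_\la[s_R],s_\mu\rangle$ is the number of tuples in Theorem~\ref{th:cube}, where $\nu$ runs over the configurations of type $A_{n-1}$ with
\[
|\nu^{(a)}|=3s\min(a,r)-(\mu_1+\cdots+\mu_a)\qquad(1\le a<n).
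\]
\end{corollary}

\section{Splitting of Kronecker squares}\label{sec:square}

Let $\mu\vdash k$ and $n\ge\max(2,\ell(\mu))$. We use case (A) with $\g$ of type $A_{2n-1}$ and $r=n$, and case (B) with $\g$ of type $B_n$. In both we take $N=3$. Set
\[
\beta^A_\mu=\sum_{i=1}^n\mu_i(\epsilon_{n+1-i}-\epsilon_{n+i}),\qquad
\beta^B_\mu=\sum_{i=1}^n\mu_i\epsilon_{n+1-i}.
\]
For $0\le j<n$, the coefficient of $\alpha_{n\pm j}$ in $\beta^A_\mu$ and the coefficient of $\alpha_{n-j}$ in $\beta^B_\mu$ are both $\sum_{i>j}\mu_i$.

Let $\nu\in C_3(\beta^A_\mu)$. We divide the pairs $(m_i^{(a)},P_i^{(a)})$ with $m_i^{(a)}>0$ into three lists. The list $\mathbf{t}^0$ contains those with $a=n$, ordered by $i$. The list $\mathbf{t}^\pm$ contains those with $a=n\pm j$ and $j\ge1$, ordered lexicographically by $(j,i)$.

\begin{definition}
For $\la=(\la_1,\la_2)\vdash k$, let $G(\la,\mu)$ be the set of tuples $(\nu,F^-,F^0,F^+,x,y)$ with the following properties:
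\begin{enumerate}
\item $\nu\in C_3(\beta^A_\mu)$;
\item $F^-,F^0,F^+$ are marked forests of types $\mathbf{t}^-,\mathbf{t}^0,\mathbf{t}^+$, with spins $w^-,w^0,w^+$;
\item $x$ and $y$ are integers with $0\le x\le\min(w^-,w^+)$ and $0\le y\le\min(w^0,w^-+w^+-2x)$;
\item $w^-+w^0+w^+-2x-2y=\la_1-\la_2$.
\end{enumerate}
The \defn{reflection} $\iota$ is the involution of $G(\la,\mu)$ that interchanges $\nu^{(n-j)}$ with $\nu^{(n+j)}$ for all $j$, and $F^-$ with $F^+$.
\end{definition}

\begin{theorem}\label{th:square}
Let $\la=(\la_1,\la_2)\vdash k$ and $\mu\vdash k$. Then $sg(\la,\mu)$ is the number of orbits of $\iota$ on $G(\la,\mu)$ that either have two elements or consist of a fixed point with $x$ even. Likewise, $ag(\la,\mu)$ is the number of orbits that either have two elements or consist of a fixed point with $x$ odd.
\end{theorem}

\begin{proof}
We compute $sg+ag$ and $sg-ag$, in three steps.
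\medskip

\noindent{\bf Step 1.}
Let $j_1+j_2=k$, and let $Y$ be the space of invariants of $K=\SG_{j_1}\times\SG_{j_2}$ in $\Sp^\mu\ot\Sp^\mu$. As a $K$-module,
\[
\Sp^\mu\cong\bigoplus_{\sigma\vdash j_1,\ \tau\vdash j_2}E_{\sigma\tau}\ot(\Sp^\sigma\boxtimes\Sp^\tau),
\]
where $\dim E_{\sigma\tau}$ is the Littlewood--Richardson coefficient $c^\mu_{\sigma\tau}$. Every irreducible $K$-module is defined over $\mathbb{Q}$. Hence the tensor product of two nonisomorphic ones has no invariants, while the invariants in the tensor square of one are spanned by a symmetric tensor. Thus $Y\cong\bigoplus E_{\sigma\tau}\ot E_{\sigma\tau}$, compatibly with the flip of the two factors. So $\dim Y=\sum(c^\mu_{\sigma\tau})^2$, and the flip has trace $\sum c^\mu_{\sigma\tau}$ on $Y$.

By Young's rule, $\dim(\Sp^\la)^K$ is the coefficient of $u_1^{j_1}u_2^{j_2}$ in $s_\la(u_1,u_2)$. Therefore
\begin{align}
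\sum_{\la\vdash k}\bigl(sg(\la,\mu)+ag(\la,\mu)\bigr)s_\la(q,q^2)&=\sum_{\sigma,\tau}(c^\mu_{\sigma\tau})^2q^{|\sigma|+2|\tau|},\label{eq:plus}\\
\sum_{\la\vdash k}\bigl(sg(\la,\mu)-ag(\la,\mu)\bigr)s_\la(q,q^2)&=\sum_{\sigma,\tau}c^\mu_{\sigma\tau}\,q^{|\sigma|+2|\tau|}.\label{eq:minus}
\end{align}

\noindent{\bf Step 2.}
In type $A_{2n-1}$, the character of $L(-\beta^A_\mu)$ is the product of the Schur functions $s_\mu$ in the two alphabets of~\eqref{eq:LA}. By~\eqref{eq:LA} and Proposition~\ref{prop:stable}, the right-hand side of~\eqref{eq:plus} equals $z^{3k}\sum_{\nu\in C_3(\beta^A_\mu)}\chi_\nu$. Lemma~\ref{lem:forest} gives
\[
\chi_\nu=\sum_{F^-,F^0,F^+}(\chi_{w^-}\chi_{w^+})\,\chi_{w^0}.
\]
Expand the two products by~\eqref{eq:CG}, with summation indices $x$ and $y$, and compare the coefficients of $\chi_{\la_1-\la_2}$ using~\eqref{eq:tworow}. We obtain
\begin{equation}\label{eq:sum}
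sg(\la,\mu)+ag(\la,\mu)=|G(\la,\mu)|.
\end{equation}

\noindent{\bf Step 3.}
In type $B_n$, the character of $L(-\beta^B_\mu)$ is $s_\mu$, and $\ch U_j=\sum_{\sigma\vdash j}s_\sigma$ by~\eqref{eq:LB}. By Proposition~\ref{prop:stable}, the right-hand side of~\eqref{eq:minus} equals $z^{3k}\sum_{\bar\nu\in C_3(\beta^B_\mu)}\chi_{\bar\nu}$.

Unfold $\bar\nu$ by setting $\nu^{(n\pm j)}=\bar\nu^{(n-j)}$, as for the virtual rigged configurations of~\cite{OSS03}. In type $B_n$ we have $A_{n,n-1}=-2$ and $A_{n-1,n}=-1$, so unfolding preserves the vacancy numbers~\eqref{eq:stable}. It is therefore a bijection from $C_3(\beta^B_\mu)$ onto the symmetric elements of $C_3(\beta^A_\mu)$. For these we have $\mathbf{t}^-=\mathbf{t}^+$. Since $d_a=2$ for $a<n$, Lemma~\ref{lem:forest} and~\eqref{eq:CG} give
\[
\chi_{\bar\nu}=\sum_{F^+,F^0}\chi_{w^+}(z^2)\,\chi_{w^0}(z)
=\sum_{F^+,F^0}\ \sum_{x=0}^{w^+}\ \sum_{y=0}^{\min(w^0,2w^+-2x)}(-1)^x\chi_{2w^++w^0-2x-2y}.
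\]
The terms equal to $\pm\chi_{\la_1-\la_2}$ correspond exactly to the fixed points of $\iota$. Hence
\begin{equation}\label{eq:difference}
sg(\la,\mu)-ag(\la,\mu)=\sum_{\text{fixed points of }\iota}(-1)^x.
\end{equation}
Taking half the sum and half the difference of~\eqref{eq:sum} and~\eqref{eq:difference} proves the theorem.
\end{proof}

We end with the consequence of the three rules for complexity.

\begin{corollary}\label{cor:sharpP}
When the partitions are given in unary, the following functions are in $\#\mathsf{P}$:
\begin{enumerate}
\item $\langle s_\la[s_2],s_\mu\rangle$ and $\langle s_\la[s_{11}],s_\mu\rangle$, where $\ell(\la)\le2$;
\item $\langle s_\la[s_R],s_\mu\rangle$, where $\la\vdash3$ and $R$ is a rectangle;
\item $sg(\la,\mu)$ and $ag(\la,\mu)$, where $\ell(\la)\le2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $n$ as small as allowed. The sizes $|\nu^{(a)}|$ and the vacancy numbers with $m_i^{(a)}>0$ are then bounded by a polynomial in $|\mu|$. The inequalities $P_i^{(a)}\ge0$ need only be checked for $i$ up to the largest part of $\nu$, since $P_i^{(a)}$ is weakly increasing beyond that point. By Lemma~\ref{lem:size}, the marked forests have polynomial size. So the objects in Theorem~\ref{th:pencil}, Corollary~\ref{cor:cube} and Theorem~\ref{th:square} have encodings of polynomial length that can be verified in polynomial time. An orbit with two elements is represented by the lexicographically smaller of its two encodings.
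\end{proof}

\appendix
\section{Examples of the three rules}

\begin{example}
We apply Theorem~\ref{th:pencil} to $\mu=(2,2,1,1)$ in type $D_4$. The sizes of $\nu^{(1)},\ldots,\nu^{(4)}$ are $1,2,1,3$, and the only stable configuration is
\[
\nu=\bigl((1),\,(1,1),\,(1),\,(2,1)\bigr).
\]
The two parts of $\nu^{(4)}$ have vacancy numbers $P^{(4)}_1=1$ and $P^{(4)}_2=2$, and all other parts have vacancy number $0$. Every tree is a leaf, and the two markings have spins $3$ and $1$. Hence $s_{2211}$ occurs once in $s_3[s_{11}]$ and once in $s_{21}[s_{11}]$.
\end{example}

\begin{example}
We apply Corollary~\ref{cor:cube} to $R=(2,2)$ and $\mu=(4,4,2,2)$. The only configuration has the nonempty partitions $(2),(2,2),(2)$. It satisfies $P_2^{(1)}=P_2^{(3)}=0$, $P_2^{(2)}=2$ and $Q_2(\nu^{(2)})=4$. There are two trees of type $(2,2)$, with root labels $(2)$ and $(1,1)$. They give marked configurations of spins $4$ and $0$ and degrees $4$ and $6$. Hence the coefficients of $s_{4422}$ in $s_3[s_{22}]$, $s_{21}[s_{22}]$ and $s_{111}[s_{22}]$ are $2$, $2$ and $0$.
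\end{example}

\begin{example}
We apply Theorem~\ref{th:square} to $\mu=(3,2,1)$ with $n=3$. There are two stable configurations. Both have $\nu^{(1)}=\nu^{(5)}=(1)$ and $\nu^{(2)}=\nu^{(4)}=(2,1)$.

In the first, $\nu^{(3)}=(3,2,1)$. The vacancy numbers at the middle node are $1,2,3$, and $w^\pm=0$. Since $\chi_1\chi_2\chi_3=\chi_6+2\chi_4+2\chi_2+\chi_0$, we get six fixed points with $x=0$.

In the second, $\nu^{(3)}=(2,2,2)$, $w^0=0$ and $w^\pm=1$. We get one fixed point with $x=0$, for $\la=(4,2)$, and one with $x=1$, for $\la=(3,3)$.

Hence for $\la=(6),(5,1),(4,2),(3,3)$, the numbers $sg(\la,\mu)$ are $1,2,3,1$ and the numbers $ag(\la,\mu)$ are $0,0,0,1$.
\end{example}

\end{document}
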